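# Controllability Implies Orbital Stabilizability, Except at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article investigates which closed orbits of a nonlinear control system can be asymptotically stabilized by continuous time-invariant feedback. We allow the transverse linearization to have any number of uncontrollable multipliers on or outside the unit circle, and require only that the nonlinear system be controllable along the orbit. We prove that the orbit is then stabilizable by a dynamic feedback whose state tends to zero, provided that none of these multipliers is a root of unity. The proviso is exact: for every root of unity there is a controllable orbit that no such feedback stabilizes. The results are applied to dynamic virtual holonomic constraints in any degree of underactuation. An example with three degrees of freedom shows that the obstruction occurs in mechanical systems, and that making the orbit linearly unstable can remove it.

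**Keywords:** orbital stabilization; controllability; Brockett's condition; virtual holonomic constraints.

---

A repetitive motion of a robot is a closed orbit in its state space. The standard way to stabilize it is to stabilize the linearization of the dynamics transverse to the orbit [13, 18]. Mohammadi, Maggiore and Consolini [17] showed how to do this while enforcing a dynamic virtual holonomic constraint (VHC). They also characterized exponential stabilizability of the orbit by stabilizability of an explicit transverse linearization.

This leaves open the orbits whose linearization is not stabilizable. Symmetry produces such orbits, for instance when lateral actuators can affect forward speed only at second order. For equilibria, Brockett [5] showed that controllability does not imply stabilizability by continuous time-invariant feedback, and Coron [8] showed that time-varying feedback largely closes the gap. A closed orbit carries a clock of its own, its phase, so one may hope that no gap exists. The topological tests of [7, 14, 15] do not decide the matter. As Kvalheim observes in [14], they give no information about closed orbits.

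**Contributions of the paper.** Call a Floquet multiplier *critical* if it is uncontrollable in the linearization and lies on or outside the unit circle. We prove the following.

- A controllable closed orbit is stabilizable by continuous time-invariant dynamic feedback if no critical multiplier is a root of unity (Theorem 8). Controllability may come from terms of any order.
- Stabilizable orbits satisfy a Brockett-type condition for each number of laps (Theorem 9). Every root of unity can cause it to fail on a controllable orbit (Theorem 10).
- When the only critical multiplier is a simple 1, the second-order form of that condition is sufficient (Proposition 11). This is the critical case for the Lagrangian VHCs of [17].
- These stabilizers are compatible with the enforcement of a dynamic VHC, in any degree of underactuation (Corollary 12).

**Relevant literature.** The recent paper [3] studies a circular motion of a Dubins car with a non-stabilizable transverse linearization. It obtains orbital stability, with convergence on one invariant level set. Bloch and Kvalheim have announced in talks that closed orbits of certain nonholonomic systems are stabilizable although their equilibria are not. Coron and Rivas [9] use quadratic terms to build time-varying stabilizers of equilibria. In discrete time, controllability yields a possibly discontinuous stabilizer [12], and [10] gives first-order conditions for a continuous one.

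Several of our tools are borrowed. High-order variations are standard; see, e.g., Frankowska [19]. Theorem 9 applies to return maps the fixed-point reasoning known for equilibria [5, 16, 20]. Proposition 11 is in the spirit of centre manifold designs [1, 2]. The predictor of Section 5 is the usual device of delay compensation, and the time slots of Appendix B are modelled on markers in topological dynamics [11]. The main new ingredient is Theorem 7.

**Organization.** Sections 1 and 2 give the definitions and the problem. Sections 3–5 construct the stabilizer. Section 6 treats roots of unity, and Section 7 treats VHCs. Sections 8 and 9 contain a discussion and an example. Technical proofs are in the appendices.

**Notation.** We write $\mathcal U=L^\infty([0,1],\mathbb R^m)$, with norm $\|\cdot\|$. The subspace $\mathcal U_0$ consists of the continuous functions vanishing at $0$ and $1$. A set *positively spans* a vector space if every vector is a nonnegative combination of its elements. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to the limit in which all states and inputs involved tend to zero.

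## 1 Preliminaries

Consider a smooth control system on a manifold of dimension $n+1$,
$$\dot X=f(X,u),\qquad u\in\mathbb R^m,\tag{1}$$
and a closed orbit $\gamma$ of $f(\cdot,0)$. A nonzero nominal input can be absorbed in $f$ as a function of the state.

Fix a smooth *phase* $\vartheta$, mapping a neighbourhood of $\gamma$ to $\mathbb R/\mathbb Z$ and restricting to an orientation-preserving diffeomorphism on $\gamma$. Near $\gamma$, and for small $u$, we have $\dot\vartheta>0$, so $\vartheta$ can serve as the independent variable. A *lap* is one turn of $\vartheta$. Choose coordinates $x\in\mathbb R^n$ on the section $\vartheta^{-1}(0)$, centred on $\gamma$.

Applying an input $u\in\mathcal U$ as a function of the phase for one lap defines the *lap map*
$$x^+=F(x,u),$$
which is smooth near $(0,0)$. For $u\in\mathcal U^N$, let $F^N(x,u)$ be the state after $N$ laps. Since $F^N$ is $C^1$ and $F^N(0)=0$,
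$$F^N(p+p')=F^N(p)+F^N(p')+o(|p|),\qquad p,p'\in\mathbb R^n\times\mathcal U^N.\tag{2}$$
Indeed, the error equals $\int_0^1[DF^N(p'+tp)-DF^N(tp)]p\,dt$. It is small relative to $p$ even when $p'$ is much larger than $p$.

Let $M=\partial_xF(0,0)$, which is invertible, and $G=\partial_uF(0,0)$.

**Definition 1.** Let $S$ be the sum of the stable subspace of $M$ and the reachable subspace $\sum_{j\ge0}M^j\operatorname{Im}G$. Let $Z=\mathbb R^n/S$, with projection $\pi$. The map $\Lambda$ induced by $M$ on $Z$ is the **critical monodromy** of $\gamma$, and its eigenvalues are the **critical multipliers**. The orbit is **resonant** if some critical multiplier is a root of unity. △

Critical multipliers have modulus at least one and are unchanged by smooth feedback. The transverse linearization is stabilizable exactly when $Z=\{0\}$.

**Definition 2.** A vector $v\in Z$ is a **variation** if there are $N\ge1$ and a curve $t\mapsto u^t\in\mathcal U^N$, defined for small $t\geq0$ and continuous in $L^1$, such that $u^0=0$, $\|u^t\|\to0$ as $t\to0$, and
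$$F^N(0,u^t)=O(t),\qquad \pi F^N(0,u^t)=tv+o(t).$$
The orbit is **controllable** if its variations positively span $Z$. △

**Remark 3.** The orbit is controllable in each of the following cases.

(i) The second-order variations positively span $Z$. These are the vectors $\frac12\pi\,\partial_u^2F^N(0,0)[u,u]$ with $\partial_uF^N(0,0)u=0$. They are obtained from $u^t=\sqrt t\,u$.

(ii) There are inputs $u_x$, continuous in $x$ with $u_0=0$, such that $F^N(x,u_x)=0$ for all small $x$. By (2), $F^N(0,u_x)=-M^Nx+o(|x|)$, so every vector is a variation.

(iii) The data are analytic, and for some $N$ and every $\delta>0$ a neighbourhood of $0$ can be reached from $0$ in $N$ laps by piecewise constant inputs of norm at most $\delta$, with a number of switchings bounded independently of $\delta$. Here $F^N(0,u)$ is analytic in the switching phases and the input values. For each $x$, the curve selection lemma then gives a curve with $F^N(0,u^t)=tx$. △

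## 2 Problem formulation

**Definition 4.** The orbit $\gamma$ is **stabilizable** if there is a controller
$$u=\kappa(X,c),\qquad \dot c=\nu(X,c),\qquad c\in\mathbb R^d,\ d\ge0,$$
with $\kappa,\nu$ continuous and zero on $\gamma\times\{0\}$, such that the closed loop has unique forward solutions near $\gamma\times\{0\}$ and this set is asymptotically stable. △

As in [17], the controller is time-invariant and its state must tend to zero. Continuity is the natural regularity, because a critical multiplier of modulus greater than one survives every $C^1$ feedback.

**Orbital stabilization problem.** Determine when a controllable closed orbit is stabilizable.

The difficulty is that a correction may take many laps, and overlapping corrections interfere. The phase locates the system within a lap, but it does not say on which lap a correction should begin. That decision must depend continuously on a state that tends to zero.

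**Solution steps.**

1. We show that a controllable orbit admits corrections that act like the input of a linear system, as long as they do not overlap.
2. We stabilize a nonresonant linear system using inputs that are many steps apart.
3. We connect the two through a predictor.

## 3 Step 1: Corrections along the orbit

The following two propositions are proved in Appendix A.

**Proposition 5.** *There is a linear map $K:\mathbb R^n\to\mathcal U_0$ such that, after $F(x,u)$ is replaced by $F(x,Kx+u)$, the following hold.*

*(a) $M$ is invertible. Identifying $Z$ with an invariant complement of $S$, we have $M=\operatorname{diag}(M_S,\Lambda)$, and $M_S$ has its spectrum in the open unit disc.*

*(b) If $\gamma$ is controllable, there are $N$ and a continuous map $b\mapsto u_b\in\mathcal U_0^N$, defined near $0\in Z$, such that $u_0=0$ and*
$$F^N(0,u_b)=b+\Delta(b)+o(|b|),\qquad \Delta(b)\in S,\quad \Delta(b)=O(|b|).\tag{3}$$

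We call $u_b$ a *correction*. No rate is assumed for the convergence $u_b\to0$, so during a correction the state may be far larger than $b$.

The next result lets us work in discrete time.

**Proposition 6.** *Let $u=k(x,c)\in\mathcal U_0$, $c^+=l(x,c)$ be continuous maps vanishing at the origin. If they make the origin asymptotically stable for $x^+=F(x,u)$, then $\gamma$ is stabilizable.*

## 4 Step 2: Stabilization with sparse inputs

Let $Y=Y_0\times Y_1\times\dots\times Y_p$ carry the maximum norm, and let $A=\operatorname{diag}(A_0,\dots,A_p)$. Assume that $\|A_0\|<1$ and that each other block is of one of two types:

- **(P)** $Y_i=\mathbb R^{n_i}$ with the maximum norm, and $A_i=\rho_i\Pi_i$, where $\rho_i>1$ and $\Pi_i$ is a permutation matrix.
- **(R)** $Y_i=\mathbb C$, and $A_i$ is multiplication by $\rho_ie^{\mathrm i\alpha_i}$, where $\rho_i\ge1$ and $\alpha_i/2\pi$ is irrational.

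Let $W$ be the product of the $Y_i$ of type (P). We write $\xi=(y,w)\in Y\times W$, again with the maximum norm.

In the next theorem the controller *requests* an input $b(\xi)$. A request is guaranteed to be honoured only if no request was made in the previous $N$ steps.

**Theorem 7.** *For every $N\geq1$ there are constants $\varepsilon,C>0$ and $\lambda\in(0,1)$, and continuous maps*
$$b:Y\times W\to Y_1\times\dots\times Y_p,\qquad \omega:Y\times W\to W,$$
*with $|b(\xi)|\le2|\xi|$ and $\omega(0)=0$, having the following property. Suppose a finite or infinite sequence satisfies*
$$y_{k+1}=A\big(y_k+g_kb(\xi_k)\big)+d_k,\qquad w_{k+1}=\omega(\xi_k),\tag{4}$$
*where $|d_k|\le\varepsilon|\xi_k|$, $g_k\in[0,1]$, and*
$$g_k=1\quad\text{whenever } k\ge N\text{ and } b(\xi_{k-1})=\dots=b(\xi_{k-N})=0.\tag{5}$$
*Then $|\xi_k|\le C\lambda^k|\xi_0|$.*

The proof is in Appendix B. The idea is to use the uncontrolled motion as a clock. In a block of type (R), the argument of the state counts the steps, and radial corrections do not disturb it. In a block of type (P), the logarithm of the norm counts the steps, but corrections do disturb it. The controller therefore keeps an uncorrected copy $w$ and reads the clock from the copy. A correction steers the state to a small *negative* multiple of the copy, and this change of sign triggers a reset of the copy.

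## 5 Step 3: Solution of the orbital stabilization problem

**Theorem 8.** *Every controllable closed orbit of (1) that is not resonant is stabilizable.*

*Proof.* Apply Proposition 5, and let $F$ denote the lap map after the preliminary feedback.

*Normal form.* The semisimple part of $\Lambda$ is a direct sum of real blocks of size one or two. A block whose eigenvalues have arguments incommensurable with $2\pi$ is of type (R). The eigenvalues of any other block are $\rho$ times roots of unity, and $\rho>1$ by nonresonance. Such a block is a direct summand of $\rho\Pi$ for a cyclic permutation matrix $\Pi$. Collect the missing summands in a matrix $\Lambda'$ acting on a space $Z'$, which the controller will simulate.

The semisimple part of $\operatorname{diag}(\Lambda,\Lambda')$ is now similar to a matrix $\operatorname{diag}(A_1,\dots,A_p)$ as in Section 4. Take $Y_0=S$ and $A_0=M_S$, with a norm for which $\|A_0\|<1$. Let $\varepsilon,b,\omega$ be given by Theorem 7, with $N$ from Proposition 5.

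Choose an isomorphism $J:\mathbb R^n\times Z'\to Y$ as follows. On $Z\times Z'$, rescale a real Jordan basis so that
$$J\operatorname{diag}(M,\Lambda')J^{-1}=A+E,\qquad\|E\|\le\varepsilon/3.$$
Write $J^{-1}Ab(\xi)=(b^Z,b')\in Z\times Z'$. On $S$, take $J$ to be so small a multiple of the identity that $|J\Delta(gb^Z)|\le\varepsilon|\xi|/3$ for all $g\in[0,1]$ and small $\xi$. This is possible because $\Delta(gb^Z)=O(|\xi|)$.

*The controller.* Its state is $(\beta,z',w)\in Z^N\times Z'\times W$. The register $\beta=(\beta_1,\dots,\beta_N)$ stores the corrections in progress. With the shift $T(u_1,\dots,u_N)=(u_2,\dots,u_N,0)$, the planned input for the next $N$ laps is
$$v(\beta)=\sum_{j=1}^NT^{j-1}u_{\beta_j}.$$
Define
$$\hat x=F^N(x,v(\beta)),\qquad \xi=\big(J(\hat x,z'),w\big),\qquad g=\max\Big\{0,\,1-\frac{\|Tv(\beta)\|}{|\xi|}\Big\},$$
with $g=1$ when $\xi=0$. During the current lap the controller applies the first entry of $v(\beta)$. It then updates its state by
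$$\beta^+=(gb^Z,\beta_1,\dots,\beta_{N-1}),\qquad z'^+=\Lambda'z'+gb',\qquad w^+=\omega(\xi).$$
These maps are continuous, also at $\xi=0$, because $|b(\xi)|\le2|\xi|$. If there was no request in the last $N$ steps, then $\beta=0$ and $g=1$. Thus (5) holds.

*Dynamics of the prediction.* By construction,
$$v(\beta^+)=Tv(\beta)+u_{gb^Z},\qquad F^N(x^+,Tv(\beta))=F(\hat x,0).$$
Since $M$ is invertible, we have near the origin
$$|x|=O\big(|F^N(x,v)|+\|v\|\big).\tag{6}$$
If $g=0$, then $\hat x^+=F(\hat x,0)$. If $g>0$, then $\|Tv(\beta)\|\le|\xi|$, and (6) gives $|x^+|=O(|\xi|)$. In this case apply (2) with $p=(x^+,Tv(\beta))$ and $p'=(0,u_{gb^Z})$, and use (3). In both cases,
$$\hat x^+=M\hat x+gb^Z+\Delta(gb^Z)+o(|\xi|).$$
Hence $\xi$ satisfies (4), with $|d_k|\le\varepsilon|\xi_k|$, as long as the closed-loop state lies in a sufficiently small neighbourhood $\mathcal N$ of the origin.

*Stability.* While the state stays in $\mathcal N$, Theorem 7 gives $|\xi_k|\le C\lambda^k|\xi_0|$. Each entry of the register at time $k$ is either an initial entry, which requires $k<N$, or is $O(|\xi_j|)$ for some $j\in[k-N,k)$. The state $x_k$ is then bounded through (6). By induction, a solution starting close enough to the origin stays as close as desired, never leaves $\mathcal N$, and tends to zero. Proposition 6 completes the proof. ∎

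## 6 Resonant orbits

We first give a necessary condition, which holds for every orbit.

**Theorem 9.** *If $\gamma$ is stabilizable, then for every $\ell\ge1$ and $\delta>0$ the set*
$$\{F^\ell(x,u)-x:\ |x|<\delta,\ \|u\|<\delta\}$$
*is a neighbourhood of $0$.*

*Proof.* We use Browder's theorem [6] in the following form. Let $\Omega_0\subset\Omega_1\subset\Omega_2$ be balls in a Euclidean space, with $\Omega_0$ closed and the others open, and let $R$ be continuous on $\overline{\Omega}_2$. Suppose that for some $j$ the iterate $R^j$ is defined on $\Omega_1$, that $R^j(\Omega_1)\subset\Omega_0$, and that $R^i(\Omega_0)\subset\Omega_1$ for $0\le i\le j$. Then $R$ has a fixed point in $\Omega_0$.

Let $R(x,c)$ be the $\ell$-lap return map of the closed loop. It is continuous by forward uniqueness, and the origin is an asymptotically stable fixed point. Choose $\Omega_2$ so small that solutions starting in it have $|x|<\delta$ and use inputs of norm less than $\delta$.

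By asymptotic stability, we can choose $\Omega_1$, then $\Omega_0$, then $j$, with the following properties. The iterates of $\overline\Omega_1$ lie in $\Omega_2$, those of $\Omega_0$ lie in $\Omega_1$, and $R^j(\overline\Omega_1)\subset\operatorname{int}\Omega_0$. Up to the $j$-th iterate, these inclusions persist for the map $R-(a,0)$ when $a\in\mathbb R^n$ is small. A fixed point of that map gives $x$ and $u$ with $F^\ell(x,u)-x=a$. ∎

For a nonresonant orbit, the map $(x,u)\mapsto F^\ell(x,u)-x$ is a submersion at the origin, so the condition holds automatically. At each resonance it can fail.

**Theorem 10.** *Let $\Lambda$ be a real matrix with no eigenvalue in the open unit disc. The following are equivalent.*

*(a) Every controllable closed orbit with critical monodromy $\Lambda$, of any smooth control system, is stabilizable.*

*(b) No eigenvalue of $\Lambda$ is a root of unity.*

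*When (b) fails, there is a control-affine counterexample to (a).*

*Proof.* Theorem 8 gives (b)⇒(a). Suppose that $\Lambda$ acts on $\mathbb R^r$ and that $\Lambda^\ell-I$ is singular. Let $\varphi:\mathbb R^r\to\mathbb R^r$ cube each coordinate. Let $\chi_1,\chi_2$ be smooth functions with integral one, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. For $\vartheta\in[0,1]$ and $u,x_0,\dots,x_\ell,z\in\mathbb R^r$, consider
$$\dot\vartheta=1,\qquad \dot x_0=\chi_1(\vartheta)u,\qquad \dot x_1=\dots=\dot x_\ell=0,\qquad \dot z=\chi_2(\vartheta)\varphi(x_0-x_\ell).$$
Identify $(1,x_0,\dots,x_\ell,z)$ with $(0,x_\ell,x_0,\dots,x_{\ell-1},\Lambda z)$. This defines a smooth control-affine system with closed orbit $\{x=0,\ z=0\}$.

Let $s_k$ be the value of $x_0$ in the middle of lap $k$. The input can assign it freely. At the start of lap $k$, the variables $x_i$ hold $s_{k-1},\dots,s_{k-\ell-1}$, and
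$$z_{k+1}=\Lambda\big(z_k+\varphi(s_k-s_{k-\ell})\big).$$
The $x$-variables are linearly controllable, so the critical monodromy is $\Lambda$.

To check controllability, start at the origin and fix $v\in\mathbb R^r$. Take $s_0=t^{1/3}\varphi^{-1}(v)$, $s_\ell=js_0$, and all other $s_k=0$. After $2\ell+2$ laps we have $x=0$ and
$$z=t\Lambda^2\big(\Lambda^{2\ell}+(j-1)^3\Lambda^\ell-j^3I\big)v.$$
The choices $j=0$ and $j=2$ give the polynomials $\mu^2-\mu$ and $\mu^2+\mu-8$, evaluated at $\mu=\Lambda^\ell$. These polynomials are coprime, so the two resulting subspaces of variations span $Z$. The orbit is controllable.

Now suppose that the $x$-variables return to their initial values after $\ell$ laps. Then $s_k=s_{k-\ell}$ for $0\le k<\ell$, so the displacement of $z$ is $(\Lambda^\ell-I)z_0$. This lies in a proper subspace, and Theorem 9 shows that the orbit is not stabilizable. ∎

The simplest resonance is $Z=\mathbb R$, $\Lambda=1$. In this case define
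$$\mathcal P=\{(x,u):x=Mx+Gu\},\qquad Q(x,u)=\tfrac12\pi D^2F(0,0)[(x,u),(x,u)].$$
Thus $Q|_{\mathcal P}$ is the Hessian of the one-lap displacement in the direction missed by its linearization.

**Proposition 11.** *If $Z=\mathbb R$, $\Lambda=1$, and $Q$ takes both signs on $\mathcal P$, then $\gamma$ is stabilizable.*

*Proof.* Apply Proposition 5(a) and write $x=(x_S,z)$, with a norm on $S$ for which $\|M_S\|<1$. Then $\mathcal P$ is parametrized by $(z,u)$ through $x_S=(I-M_S)^{-1}Gu$. The form $Q$ is even, and it is continuous under bounded $L^1$ convergence of $u$. We can therefore find $(x_S^\pm,\pm1,u^\pm)\in\mathcal P$ with $u^\pm\in\mathcal U_0$ and $\pm Q(x_S^\pm,\pm1,u^\pm)<0$.

For $\pm z\ge0$, apply $u=|z|u^\pm$ and put $e=x_S-|z|x_S^\pm$. For some $a>0$, Taylor expansion gives
$$|z^+|\le|z|-az^2+O(|z||e|+|e|^2+|z|^3),\qquad e^+=M_Se+O(z^2+|e|^2).$$
For large $k$, the function $|z|+k|e|^2$ is thus a strict Lyapunov function near the origin. Proposition 6 completes the proof. ∎

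## 7 Dynamic virtual holonomic constraints

Consider the mechanical system
$$D(q)\ddot q+C(q,\dot q)\dot q+\nabla P(q)=B(q)\tau,\tag{7}$$
with $m$ inputs and any number of degrees of freedom. Let $h(q)=0$ be a regular VHC of order $m$, meaning that $dh_qD^{-1}B$ is invertible on $h^{-1}(0)$. Let $\gamma$ be a closed orbit of its reduced dynamics.

Following [17], embed $h$ in a smooth family $h^s$ with $h^0=h$, and let $\ddot s=v$. We allow $s$ to be a vector. Put $e=h^s(q)$. Near $\bar\gamma=\gamma\times\{s=\dot s=0\}$, an input-output linearizing feedback $\tau^\star(q,\dot q,s,\dot s,v)$ imposes
$$\ddot e+k_d\dot e+k_pe=0,\qquad k_p,k_d>0,\tag{8}$$
for every $v$. The motion on $\bar\Gamma=\{e=\dot e=0\}$, with input $v$, is called the *extended reduced dynamics*.

**Corollary 12.** *Suppose that $\bar\gamma$, as an orbit of the extended reduced dynamics, satisfies the hypotheses of Theorem 8 or of Proposition 11. Then there is a continuous time-invariant dynamic feedback for $v$ which, together with $\tau^\star$, asymptotically stabilizes $\bar\gamma\times\{0\}$ while the constraint error obeys (8).*

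*For the family $h^s=h-s$, $s\in\mathbb R^m$, it suffices that $\gamma$ satisfy these hypotheses as an orbit of (7).*

*Proof.* Regard (7), with $\ddot s=v$ and $\tau=\tau^\star$, as a system of the form (1) with input $v$. The manifold $\bar\Gamma$ is invariant for every input. By (8), the additional multipliers are stable. This system therefore has the same critical monodromy, variations and form $Q|_{\mathcal P}$ as the extended reduced dynamics, and the cited results apply to it directly.

If $h^s=h-s$, then $s=h(q)$ on $\bar\Gamma$, and the extended reduced dynamics are feedback equivalent to (7) near $\gamma$. ∎

In degree of underactuation one there is at most one critical multiplier. Indeed, the feedback $v=-s-\dot s$ makes every multiplier stable except possibly the multiplier $\mu>0$ of $\gamma$ in the two-dimensional reduced dynamics. If $\mu\ne1$, controllability therefore suffices. If the reduced dynamics are Lagrangian, as assumed in [17], then $\mu=1$. In that case Theorem 9 and Proposition 11 apply whenever the linear test of [17] fails.

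## 8 Discussion

**Comparison with [13, 17, 18].** These papers cover the case $Z=\{0\}$, with smooth feedback and exponential convergence. Theorem 8 allows any nonresonant critical monodromy. Its conclusion is an existence statement: the feedback is local and only continuous, and some of its constants come from a compactness argument.

**Comparison with [8, 9].** These papers use an external clock to circumvent Brockett's condition. For a closed orbit, Theorem 8 shows that the phase and the uncontrolled transverse motion together can replace the clock. Theorem 10 shows that the phase alone cannot.

**Comparison with [14, 15].** These tests examine the vector field, which does not vanish near a closed orbit. The obstruction in Theorem 9 concerns the displacement over whole laps, which explains why they do not detect it.

## 9 Example

Let $q=(\theta,y)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb C$, and consider the Lagrangian
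$$\tfrac12\dot\theta^2+\tfrac12\big|\dot y+\tfrac{\mathrm i}{2}\dot\theta y\big|^2-\tfrac12k|y|^2,\qquad k>0.$$
It describes a rotor and an elastically held mass, whose position is measured in a frame turning at half the rotor speed. Put $\eta=e^{\mathrm i\theta/2}y$. With input $\tau\in\mathbb C$, take the equations of motion
$$\ddot\theta=-\langle y,\tau\rangle+a(\dot\theta-1),\qquad \ddot\eta=-k\eta+e^{\mathrm i\theta/2}\tau.$$
For $a=0$ this is a system of the form (7), with three degrees of freedom and two inputs. The VHC $y=0$ is regular, and its reduced dynamics $\ddot\theta=0$ are Lagrangian. For $a\ne0$ a speed-dependent torque is added. In all cases $\gamma=\{y=\dot y=0,\ \dot\theta=1\}$ is a closed orbit.

The quantity $p=\dot\theta-1+\langle\eta,\dot\eta\rangle$ satisfies, for every input,
$$\dot p=ap+|\dot\eta|^2-a\langle\eta,\dot\eta\rangle-k|\eta|^2.\tag{9}$$
The variables $(\eta,\dot\eta)$ are linearly controllable. So there is no critical multiplier for $a<0$, and there is exactly one, $e^{2\pi a}$, for $a\ge0$.

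For $\eta=e^{at/2}\tilde\eta$ smooth and supported in $(0,2\pi N)$, equation (9) gives the second-order variation
$$e^{2\pi aN}\int\Big(|\dot{\tilde\eta}|^2-\big(k+\tfrac{a^2}{4}\big)|\tilde\eta|^2\Big)dt.$$
It takes both signs when $N$ is large. Hence $\gamma$ is always controllable, and by Theorem 8 it is stabilizable for every $a\neq0$.

Now let $a=0$. Consider a lap of duration $T$ after which $(y,\dot y)$ returns to its initial value. Then $\eta(T)=-\eta(0)$. Since $\langle\eta,\dot\eta\rangle=\langle y,\dot y\rangle$, equation (9) and Wirtinger's inequality for antiperiodic functions give
$$\dot\theta(T)-\dot\theta(0)=\int_0^T\big(|\dot\eta|^2-k|\eta|^2\big)dt\ \ge\ \Big(\frac{\pi^2}{T^2}-k\Big)\int_0^T|\eta|^2dt.$$
Near $\gamma$, the duration $T$ is close to $2\pi$.

If $k<\frac14$, the right-hand side is nonnegative, so no such lap slows the rotor. By Theorem 9, $\gamma$ is not stabilizable. If $k>\frac14$, a constant $y$ makes $Q$ negative and a rapidly oscillating $y$ makes it positive. By Proposition 11, $\gamma$ is stabilizable.

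Thus, for $0<k<\frac14$, the orbit is controllable for every $a$, and it is stabilizable if and only if $a\ne0$. Any amount of linear instability removes the obstruction.

## 10 Conclusions

For closed orbits, controllability implies stabilizability by continuous time-invariant dynamic feedback, and the critical multipliers at which the implication can fail are exactly the roots of unity. Two questions remain open. The first is whether Theorem 8 holds with static feedback. The second is to characterize the individual resonant orbits that are stabilizable. Theorem 9 gives a necessary condition for them, and Proposition 11 gives a sufficient one only for a simple multiplier 1.

## Appendix A. Proofs of the results in Section 3

**Proof of Proposition 5.** (a) The space $\mathcal U_0$ is dense in $L^1$, and $G$ is $L^1$-continuous with finite-dimensional range. Hence $G(\mathcal U_0)=\operatorname{Im}G$. By pole placement, choose $K$ so that $M+GK$ has the single eigenvalue $\frac12$ on the reachable subspace. The map induced on the quotient by that subspace is unchanged. So $M+GK$ is invertible, its stable subspace is $S$, and (a) follows.

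(b) We first work with the original lap map, and assume $Z\neq\{0\}$. Choose a finite set $V$ of variations that positively spans $Z$. By prepending laps with zero input, we may assume that all of them use the same number $N_0$ of laps.

We claim that there are $v_0,\dots,v_I\in V$ such that the vectors $\Lambda^{iN_0}v_i$ positively span $Z$. Suppose that the cone generated by the vectors chosen so far contains a subspace $Z_1\ne Z$. Initially $Z_1=\{0\}$. For every $i$, the nonzero images of $\Lambda^{iN_0}V$ in $Z/Z_1$ positively span that space, so their convex hull contains $0$.

Bárány's theorem [4] states that if each of $r+1$ subsets of $\mathbb R^r$ has $0$ in its convex hull, then one can select a point from each so that the selected points have $0$ in their convex hull. Apply it to the next $\dim(Z/Z_1)+1$ indices. The resulting nonnegative relation shows that the enlarged cone contains a subspace strictly larger than $Z_1$. The claim follows by induction.

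Express each element of a basis of $Z$, and its negative, as a nonnegative combination of these vectors. This gives continuous functions $t_i(b)\ge0$ with $t_i(b)=O(|b|)$ and
$$\sum_it_i(b)\Lambda^{iN_0}v_i=b.$$
Concatenate the inputs associated with $v_I,\dots,v_0$, in that order, at the parameter values $t_I(b),\dots,t_0(b)$. Call the result $u_b$, and let $N=(I+1)N_0$. Repeated use of (2) gives
$$F^N(0,u_b)=O(|b|),\qquad \pi F^N(0,u_b)=b+o(|b|).\tag{A.1}$$
The family $u_b$ is continuous in $L^1$, and $\|u_b\|\to0$ as $b\to0$.

Next, on each lap, mollify $u_b$ at scale $\delta$ and cut it off within $\delta$ of the endpoints. This does not increase its norm, and it produces an element of $\mathcal U_0^N$ depending continuously on $(b,\delta)$. As $\delta\to0$, the result converges to $u_b$ in $L^1$, uniformly for $b$ in compact sets. By Gronwall's inequality, $F^N(0,\cdot)$ is Lipschitz in $L^1$ on a small ball of $\mathcal U^N$. We can therefore choose a continuous $\delta(b)>0$, for $b\ne0$, so that the endpoint changes by at most $|b|^2$. Then (A.1) still holds.

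Finally, on lap $k$ subtract $Kx_k(b)$, where $x_k(b)$ is the state at the start of that lap. The new inputs generate the same trajectories after the preliminary feedback, and (A.1) becomes (3). ∎

**Proof of Proposition 6.** The continuous-time controller has two registers $a$ and $a'$, each holding a pair $(x,c)$. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,0.4]$ and to $1$ on $[0.6,1]$. Set
$$u=(1-\chi(\vartheta))\,k(a)(\vartheta)+\chi(\vartheta)\,k(a')(\vartheta).$$
This is continuous across $\vartheta=0$ because $k$ takes values in $\mathcal U_0$.

For $\vartheta(X)\in[0.7,0.9]$, let $\Phi(X,a')$ be the point at which the solution from $X$ with input $k(a')$ reaches the section. Write $[z]=z/|z|^{1/2}$, with $[0]=0$. Let $\chi_1,\chi_2\ge0$ be continuous functions with integral $2$, supported in $[0.1,0.3]$ and $[0.7,0.9]$ respectively. Define
$$\frac{da'}{d\vartheta}=-\chi_1(\vartheta)\,[a'-a],\qquad \frac{da}{d\vartheta}=-\chi_2(\vartheta)\,\big[a-(\Phi(X,a'),l(a'))\big].$$
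Multiplying by $\dot\vartheta=d\vartheta\,f(X,u)$ gives a continuous time-invariant controller that vanishes on $\gamma\times\{0\}$.

While one register moves, the input depends only on the other, which is constant. The target of the moving register is constant too. So $X$ always solves a smooth equation with a fixed continuous input. The moving register travels along a segment towards its target, and it arrives within the interval if the initial distance is at most one. Forward solutions are therefore unique.

After one full passage through $[0.7,0.9]$, we have $a=(x_k,c_k)$ at the next crossing of the section, where $x_k$ is the true state. On the following lap, $a'$ becomes equal to $a$ before $\chi$ becomes positive. The input on that lap is thus $k(x_k,c_k)$, and $a$ ends at $(x_{k+1},l(x_k,c_k))$. From then on the crossings follow the discrete-time closed loop. Over any bounded number of laps, the distance to $\gamma\times\{0\}$ tends to zero with its initial value. Asymptotic stability follows. ∎

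## Appendix B. Proof of Theorem 7

We may assume $p\ge1$. Let $\rho=\max_i\rho_i$. For $i\ge1$, *channel $i$* consists of the component $r\in Y_i$ of $y$ and, in type (P), the corresponding component of $w$, which we also denote by $w$. Its *size* is $\sigma_i=\max\{|r|,|w|\}$ in type (P), and $\sigma_i=|r|$ in type (R).

**Clocks.** Put $s_i=(2p)^iN$ and $L=3ps_p$. Where $\sigma_i>0$, define a clock $\zeta_i$ with values in a circle, and a rotation $R_i$ of that circle:

- In type (P), $\zeta_i=\log_{\rho_i}\sigma_i$ modulo $2L+4$, and $R_i$ adds $1$.
- In type (R), $\zeta_i=\arg r$, and $R_i$ adds $\alpha_i$.

Each circle has a closed subset $K$ and an open subset $O$, with $\overline O\subset\operatorname{int}K$, having two properties. Along any orbit of $R_i$, visits to $K$ are more than $L$ steps apart. Also, $O$ is visited in any $H_0$ consecutive steps, for a constant $H_0$ that we take common to all channels. In type (R), take short arcs. In type (P), let $K$ be the closed $\frac13$-neighbourhood of $\{0,L+\frac52\}$, and let $O$ be its open $0.3$-neighbourhood.

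Set
$$K_i=\bigcup_{l=0}^{p-1}R_i^{ls_i}K,\qquad O_i=\bigcup_{l=0}^{p-1}R_i^{ls_i}O.$$
Choose a continuous $\varphi_i$ with values in $[0,1]$, equal to $1$ on $O_i$ and to $0$ outside $K_i$. Let $H_1=H_0+ps_p$.

**Claim 1.** *Take one orbit of $R_i$ for each $i$ in some set of channels. For each such $i$, any $H_1$ consecutive steps contain a time $t$ at which orbit $i$ lies in $O_i$, and such that no orbit $i'$ lies in $K_{i'}$ at any of the times $t-N,\dots,t-1$.*

*Proof.* The window contains $p$ visits to $O_i$ at times $t_0+ls_i$, $0\le l<p$. Say that channel $i'$ *blocks* such a time if its orbit visits $K_{i'}$ in the preceding $N$ steps.

Two distinct visits to $K_{i'}$ differ either by an amount in $[s_{i'},ps_{i'})$ or by more than $2ps_p$. Since $s_i>N$, channel $i$ blocks none of the $p$ times. If a channel $i'\ne i$ blocked two of them, two of its visits would differ by an amount in $(s_i/2,ps_i)$. This is impossible for $i'>i$, because then $s_{i'}\ge2ps_i$. It is impossible for $i'<i$, because then $ps_{i'}\le s_i/2$. The other channels therefore block at most $p-1$ of the $p$ times. ∎

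**The controller.** Let $\eta=\rho^{-H_1}/2$. Choose a continuous $\chi:[0,1]\to[0,1]$, equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,1]$.

For a parameter $\delta\in(0,\frac12]$, define $\psi$ to be $0$ on $[-\delta,1]$, to be $1$ on $(-\infty,-\delta-\delta^2]\cup(1,\infty)$, and to be affine on $[-\delta-\delta^2,-\delta]$. For real $r,w$, put
$$\hat w(r,w)=w+\psi(r/w)(r-w),\qquad \hat w(r,0)=r.$$
This function is continuous, since the jump of $\psi$ at $1$ is multiplied by zero. It is homogeneous of degree one, and its value lies between $w$ and $r$. Applying it to each coordinate, define
$$\begin{aligned}
&\text{type (P):}&& b_i=-\chi(\sigma_i/|\xi|)\,\varphi_i(\zeta_i)\,(r+2\delta\hat w),\qquad \omega_i=A_i\hat w,\\
&\text{type (R):}&& b_i=-\chi(\sigma_i/|\xi|)\,\varphi_i(\zeta_i)\,r,
\end{aligned}$$
with $b_i=0$ where $\sigma_i=0$. These maps are continuous, and $|b|\le2|\xi|$. Take $\varepsilon=\delta^3$. Every sequence (4) then satisfies
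$$\sigma_i(k+1)\le\rho\,\sigma_i(k)+\varepsilon|\xi_k|,\qquad|\xi_{k+1}|\le(\rho+\varepsilon)|\xi_k|.\tag{B.1}$$

**Passage to a limit.** It suffices to find $\delta$ and $H$ such that every sequence (4)–(5) defined for $0\le k\le H$ has $|\xi_k|\le|\xi_0|/2$ for some $k\le H$. Conditions (4)–(5) are preserved when initial terms are dropped, so this and (B.1) give the exponential estimate.

Suppose that no such $\delta$ and $H$ exist. Then for each $j\geq2$, with $\delta=1/j$, there is a sequence with $|\xi^j_k|>|\xi^j_0|/2$ for $k\le j$. Let $a^j_{i,k}\in[0,1]$ be the product $g\chi\varphi_i$ at step $k$ of that sequence. Divide the $j$-th sequence by $|\xi_0^j|$, keeping the original clock values.

Pass to a subsequence along which the normalized states, the numbers $a^j_{i,k}$, and the clocks of the channels with nonzero limit size converge for every $k$. We denote limits by dropping $j$. Below, $O(\cdot)$ refers to $j\to\infty$ with $k$ fixed. We have
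$$|\xi_k|\ge\tfrac12\quad\text{for all }k,\qquad \sigma_i(k+1)\le\rho\,\sigma_i(k),\qquad |\xi_{k+1}|\le\rho|\xi_k|.$$
Call channel $i$ *alive* if $\sigma_i(k)>0$ for all $k$. Otherwise its size is zero from some time on.

**Claim 2.** *If channel $i$ is alive, then $\zeta_{i,k+1}=R_i\zeta_{i,k}$ for all large $k$. Moreover, there is no $k$ such that $a^j_{i,k}=1$ for all large $j$.*

*Proof.* In type (R), the limit satisfies $r_{k+1}=(1-a_{i,k})A_ir_k$, and both statements follow.

In type (P), the map $\hat w$ commutes with $A_i$. Let $r^j_k$ and $w^j_k$ now denote one fixed coordinate of $A_i^{-k}r$ and $A_i^{-k}w$ at step $k$, and drop the index $i$ from $a$. Then
$$w^j_{k+1}=\hat w(r^j_k,w^j_k),\qquad r^j_{k+1}=(1-a^j_k)r^j_k-2\delta a^j_kw^j_{k+1}+O(\delta^3).\tag{B.2}$$
In the limit, $r_{k+1}=(1-a_k)r_k$, and $w_{k+1}$ lies between $w_k$ and $r_k$.

Suppose first that $r_k\ne0$. By the definition of $\psi$, we have $w_{k+1}=w_k$ if $r_k/w_k\in(0,1]$, and $w_{k+1}=r_k$ otherwise. In both cases $r_k/w_{k+1}\in(0,1]$. Consequently, for $k\ge1$, we have $|r_k|\le|w_k|$, and $w_{k+1}=w_k$ whenever $r_k\ne0$.

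Suppose next that $r_k=0$ and $w_{k+1}\notin\{w_k,0\}$. Then $r_k^j/w_k^j\to0$, and $\psi^j=\psi(r^j_k/w^j_k)$ tends to a limit in $(0,1)$. For large $j$ this forces $r^j_k/w^j_k<-\delta$, and hence
$$r^j_k/w^j_{k+1}\le-\delta/(1-\psi^j).$$
By (B.2),
$$r^j_{k+1}/w^j_{k+1}\le-\delta\min\{2,\,1/(1-\psi^j)\}+O(\delta^3)<-\delta-\delta^2$$
for large $j$. Thus $w^j_{k+2}=r^j_{k+1}$, and $w_{k+2}=r_{k+2}=0$. A coordinate with $r=w=0$ stays zero.

It follows that each coordinate $w_k$ is eventually constant and dominates $|r_k|$. Hence $\sigma_i(k+1)=\rho_i\sigma_i(k)$ for large $k$, which proves the first statement.

Finally, suppose that $a^j_k=1$ for all large $j$. Then $r^j_{k+1}=-2\delta w^j_{k+1}+O(\delta^3)$, so $r_{k+1}=0$. If $w_{k+1}\ne0$, then $r^j_{k+1}/w^j_{k+1}<-\delta-\delta^2$ for large $j$, so $w_{k+2}=0$. If $w_{k+1}=0$, then $w_{k+2}=0$ as well. Every coordinate therefore vanishes at time $k+2$, and the channel is not alive. ∎

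**Conclusion.** Take $k$ so large that, from time $k-N$ on, the clocks of all alive channels follow their rotations and all other channels have size zero. Let $i$ be alive. Apply Claim 1 to the alive channels to obtain a time $t\in[k,k+H_1)$.

For large $j$, the $j$-th sequence makes no request at the times $t-N,\dots,t-1$. Indeed, for each alive channel $\varphi_{i'}=0$ at those times, because $K_{i'}$ is closed. For each other channel $\chi=0$, because its size tends to zero while the limit state has norm at least $\frac12$. By (5), $g^j_t=1$. Also $\varphi_i=1$ at time $t$ for large $j$, because $O_i$ is open.

If $\sigma_i(t)>\eta|\xi_t|$, then $\chi=1$ too, so $a^j_{i,t}=1$ for large $j$. This contradicts Claim 2. Therefore $\sigma_i(t)\le\eta|\xi_t|$, and
$$\sigma_i(k+H_1)\le\eta\rho^{H_1}|\xi_k|=\tfrac12|\xi_k|.$$
The $Y_0$-component of the limit evolves by $A_0$. Thus, for all large $k$,
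$$|\xi_{k+H_1}|\le\max\big\{\tfrac12|\xi_k|,\ \|A_0\|^{k+H_1}\big\}.$$
It follows that $\xi_k\to0$, contradicting $|\xi_k|\ge\frac12$. ∎
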